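\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\vspace{3mm}\noindent{\it #1}}
\newcommand{\step}[1]{\vspace{2mm}{\it #1}}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\vspace{3mm}}

\title{\Large\bf Sharp Ricci bounds for Weyl structures on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider non-exact Weyl structures on compact $n$-manifolds whose
symmetric Ricci tensor is at least $a(|\theta|^2g-\theta\otimes\theta)$ in
the Gauduchon gauge. Alexandrov and Ivanov proved that $b_1\le1$ if
$a=(n-2)(n-4)/8$. We show that the critical constant is $-(n-2)/4$. Above
it, and so in particular for non-negative Ricci tensor, either the
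fundamental group is finite or $\theta$ is parallel and the manifold is an
isometric mapping torus with Ricci-positive fibre. At the critical constant
the universal cover splits as in the Cheeger--Gromoll theorem. Below it the
inequality has a solution on every compact manifold. We also find exactly how
much negative curvature in the direction of $\theta$ still forces $b_1\le1$.
\\[5mm]
{\bf Running title:} Sharp Ricci bounds for Weyl structures
\\[2mm]
{\bf MS classification:} 53C18; 53C20; 53C21
\end{abstract}

\section{Introduction}

Let $(M,c)$ be a compact connected conformal manifold without boundary, of
dimension $n\ge3$. By a Weyl structure we mean a connection $\nabla^W$
without torsion such that $\nabla^Wg=\theta\otimes g$ for each $g\in c$, with
a 1-form $\theta$ depending on $g$. It is exact if $\theta$ is exact.
Gauduchon \cite{G} proved that $\theta$ is co-closed for exactly one metric
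in $c$, up to a constant factor. We always use this metric, so that non-exact
means $\theta\not\equiv0$. We write $Ric^W$ for the symmetrized Ricci tensor
of $\nabla^W$ and study the condition
\begin{equation}\label{main}
Ric^W\ge a\,Q_\theta,\qquad Q_\theta=|\theta|^2g-\theta\otimes\theta,
\end{equation}
where $a$ is a real constant.

For non-exact Einstein--Weyl structures with $Ric^W\ge0$ the bound $b_1\le1$
is due to Pedersen and Swann \cite{PS}. Alexandrov and Ivanov \cite{AI}
obtained it without the Einstein--Weyl equation, assuming (\ref{main}) with
$a=\frac{(n-2)(n-4)}8$. They also showed that if $b_1=1$, then $\theta$ is
parallel and the universal cover is $\R\times N$ with $N$ Ricci-positive.
Their theorem covers the condition $Ric^W\ge0$ only for $n=3,4$, and it does
not determine the fundamental group when $b_1=0$.

Here we treat all values of $a$. The answer depends on the position of $a$
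relative to the negative number
$$a_n=-\frac{n-2}4 .$$

\begin{thm}\label{th1}
Suppose a non-exact Weyl structure on $M$ satisfies (\ref{main}) for some
$a>a_n$; for instance, suppose $Ric^W\ge0$. Then one of the following holds.

a) The group $\pi_1(M)$ is finite.

b) $b_1=1$, the form $\theta$ is parallel for $g$, and $(M,g)$ is the mapping
torus of an isometry of a compact manifold of positive Ricci curvature. In
particular, $\pi_1(M)$ contains ${\bf Z}$ with finite index.

If $Ric^W(\theta^\#,\theta^\#)>0$ at some point, then a) holds.
\end{thm}

A flat torus with a parallel form $\theta\neq0$ has $Ric^W=a_nQ_\theta$, so
the range of $a$ is optimal. In Corollary~\ref{cor} we list the 3-manifolds
which occur.

Let $\rho$ be the Ricci tensor of $g$. For a vector field $V$ let
$\rho_V=\rho+\frac12{\cal L}_Vg$ be the Bakry--\'Emery tensor. For $a=a_n$
Condition (\ref{main}) says that $\rho_V\ge0$ with $V=\frac{n-2}2\theta^\#$.
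Thus the critical case is a special case of the next theorem, from which we
also derive Theorem~\ref{th1}.

\begin{thm}\label{th2}
Let $V$ be any smooth vector field on a compact connected Riemannian manifold
$(M,g)$ such that $\rho_V\ge0$. Then the universal cover is isometric to
$\R^k\times N$ with $N$ compact, and the lift of $V$ is the sum of a constant
field on $\R^k$ and a field on $N$. The group $\pi_1(M)$ contains ${\bf Z}^k$
with finite index, $b_1\le k$, and the directions tangent to $\R^k$ lie in
the kernel of $\rho_V$.
\end{thm}

For $V=0$ this is the theorem of Cheeger and Gromoll \cite{CG}, and for
gradient fields it is due to Lichnerowicz \cite{L}. For general $V$, a
splitting theorem was proved by Khuri, Woolgar and Wylie \cite{KWW} under the
stronger assumption $\rho_V\ge\frac1mV^\flat\otimes V^\flat$, $m>0$, and by
Wylie \cite[Theorem~6.3]{W2} under an additional completeness condition on
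$V$. The assumptions of \cite{L} and \cite{KWW} force the Euclidean component
of $V$ to vanish, whereas in Theorem~\ref{th1}~b) this component is all of
$V$. If $\rho_V>0$ everywhere, the finiteness of $\pi_1(M)$ is known
\cite{FG,W1}.

Below the critical constant all topological restrictions disappear.

\begin{thm}\label{th3}
Let $a<a_n$. Every compact connected manifold of dimension $n\ge3$,
orientable or not, carries a conformal class and a non-exact Weyl structure
such that $Ric^W-aQ_\theta$ is positive definite.
\end{thm}

Whatever $a$ is, (\ref{main}) requires $Ric^W(\theta^\#,\theta^\#)\ge0$. One
can relax this as well and consider
\begin{equation}\label{two}
Ric^W\ge a\,Q_\theta+\kappa\,\theta\otimes\theta .
\end{equation}
For $\kappa<0$ the rigidity in Theorem~\ref{th1}~b) is lost. Indeed, on
$S^1\times S^{n-1}$ with a small parallel $\theta\ne0$ Inequality (\ref{two})
is then strict, so it survives perturbation. The bound on $b_1$, however,
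persists down to
$$\kappa_n=-\frac{(n-1)(n-2)}{16}.$$

\begin{thm}\label{th4}
a) If a non-exact Weyl structure on $M$ satisfies (\ref{two}) with $a>a_n$
and $\kappa\ge\kappa_n$, then $b_1\le1$.

b) For each $\kappa<\kappa_n$ the connected sum of two copies of
$S^1\times S^{n-1}$ has a non-exact Weyl structure with
$Ric^W>\kappa\,\theta\otimes\theta$.
\end{thm}

Together with the flat torus, this shows that for $a,\kappa\le0$ Condition
(\ref{two}) forces $b_1\le1$ if and only if $a>a_n$ and $\kappa\ge\kappa_n$.
In particular, the bound $Ric^W\ge a|\theta|^2g$ forces $b_1\le1$ exactly
when $a\ge-\frac18$ for $n=3$, $a\ge-\frac38$ for $n=4$, and
$a>-\frac{n-2}4$ for $n\ge5$. We do not determine the fundamental group when
$\kappa_n\le\kappa<0$.

\section{Weyl structures at and above the critical constant}

Throughout, $\nabla$ is the Levi-Civita connection of $g=\langle.,.\rangle$
and $\Delta=\dv\nabla$. The squared norm of a tensor is the sum of the
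squares of all its components in an orthonormal frame. We put
$Q_V=|V|^2g-V^\flat\otimes V^\flat\ge0$.

Since $d^*\theta=0$, the standard expression for $Ric^W$
(see \cite[Section~2]{AI}) becomes
$$Ric^W(X,X)=\rho(X,X)+\frac{n-2}2(\nabla_X\theta)(X)
-\frac{n-2}4Q_\theta(X,X).$$
With $V=\frac{n-2}2\theta^\#$ this gives
\begin{equation}\label{dict}
Ric^W-aQ_\theta-\kappa\,\theta\otimes\theta
=\rho_V-\frac{4(a-a_n)}{(n-2)^2}\,Q_V
-\frac{4\kappa}{(n-2)^2}\,V^\flat\otimes V^\flat .
\end{equation}
Conversely, any metric $g$ and any field $V\not\equiv0$ with $\dv V=0$ define
a non-exact Weyl structure whose Gauduchon metric is $g$.

For arbitrary $V$ the operator $L=\Delta-V$ satisfies the Bochner formula
(see e.g. \cite{KWW})
\begin{equation}\label{boch}
\tfrac12L|du|^2=|\nabla du|^2+\rho_V(\nabla u,\nabla u)
+\langle du,dLu\rangle .
\end{equation}
In the next lemma the resolvent of $L$ takes the place of Busemann functions.
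The first half of the proof adapts Ollivier's Bonnet--Myers argument
\cite{O}, by which a Markov operator with bounded mean displacement can
contract Lipschitz constants by a fixed factor only on a bounded space.

\begin{lem}\label{lem1}
Let $N$ be a complete connected non-compact Riemannian manifold and $V$ a
vector field with $\rho_V\ge0$. Suppose that $N=G\cdot K$, where $K$ is
compact and $G$ is a group of isometries preserving $V$. Then $N$ has a
non-zero parallel vector field.
\end{lem}

\noindent{\it Proof:} Since $N=G\cdot K$, the field $V$ is bounded, the
injectivity radius is positive, and interior elliptic estimates for $L$ hold
with uniform constants.

Fix $o\in N$ and points $p_j$ with $d(o,p_j)=j$. Smoothing
$\max(j-d(o,\cdot),0)$, we get smooth compactly supported functions $f_j$
with $|df_j|\le1$ and $f_j(o)-f_j(p_j)\ge j-1$. The equation
\begin{equation}\label{res}
u_j-Lu_j=f_j
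\end{equation}
has a smooth solution with $|u_j|\le\sup|f_j|$, obtained from the Dirichlet
problems on an exhaustion of $N$ and the maximum principle. By the interior
estimates $\ell_j=\sup|du_j|$ is finite. If $\ell_j>1$, divide $u_j$ and
$f_j$ by $\ell_j$. Then in all cases $|du_j|\le1$ and $|df_j|\le1$.

The function $u_j-f_j=Lu_j$ is 2-Lipschitz. By the divergence theorem, its
integral over a ball $B$ of small fixed radius is at most
${\rm area}(\partial B)+\sup|V|\,{\rm vol}(B)$ in absolute value. Hence
\begin{equation}\label{close}
|u_j-f_j|\le C
\end{equation}
with $C$ independent of $j$. If we have divided by $\ell_j$, then
$\sup|du_j|=1$. If not, (\ref{close}) gives $u_j(o)-u_j(p_j)\ge j-1-2C$.
Therefore $\sup|du_j|\to1$.

Choose $x_j$ with $|du_j|(x_j)\to1$. After composing $u_j$ and $f_j$ with
elements of $G$ and passing to a subsequence, we may assume $x_j\to x\in K$.
Subtract the constant $u_j(x)$ from both functions. They are now locally
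uniformly bounded and 1-Lipschitz. By (\ref{res}) and the Schauder estimates,
a subsequence of $u_j$ converges in $C^2_{loc}$ to a function $u$ with
$|du|\le1$ and $|du|(x)=1$.

Put $z_j=1-|du_j|^2$. From (\ref{boch}), (\ref{res}) and $|df_j|\le1$ we get
$$Lz_j\le-2|\nabla du_j|^2+2|du_j|-2|du_j|^2\le-2|\nabla du_j|^2+z_j .$$
So the $C^1$ function $z=1-|du|^2\ge0$ satisfies
$Lz-z\le-2|\nabla du|^2$ in the weak sense, and $z(x)=0$. By the strong
maximum principle for weak solutions \cite[Theorem~8.19]{GT}, $z\equiv0$. The
same inequality then gives $\nabla du=0$. Thus $\nabla u$ is a parallel unit
field. \QED

\noindent{\it Proof of Theorem~\ref{th2}:} By the de Rham theorem the
universal cover is $\R^k\times N$, where $N$ is complete, simply connected
and has no non-zero parallel vector field. The deck group $\Gamma$ preserves
the splitting. Let $e_1,\dots,e_k$ be the coordinate fields of $\R^k$, and
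decompose the lift of $V$ as $V'+V''$, with $V'$ tangent to $\R^k$ and $V''$
tangent to $N$.

The field $V'$ descends to $M$. Since $\rho(e_i,\cdot)=0$,
$$\dv V'=\sum_{i=1}^k\langle\nabla_{e_i}V,e_i\rangle
=\sum_{i=1}^k\rho_V(e_i,e_i)\ge0 .$$
Integration over $M$ gives $\rho_V(e_i,e_i)=0$, and so $\rho_V(e_i,\cdot)=0$
because $\rho_V\ge0$. This means that
\begin{equation}\label{kill}
\langle\nabla_{e_i}V,Y\rangle+\langle\nabla_YV,e_i\rangle=0
\quad\mbox{for all }Y.
\end{equation}
For $Y$ tangent to $\R^k$, (\ref{kill}) says that $V'$ is a Killing field on
each slice $\R^k\times\{y\}$. Being bounded, it is constant on the slice. For
$Y$ tangent to $N$, (\ref{kill}) reads
$\nabla_{e_i}V''=-\nabla^N\langle V',e_i\rangle$. The right-hand side is
constant on each slice, so $V''$ is affine there. Since $V''$ is bounded,
both sides vanish. Hence $V'$ is constant and $V''$ is a vector field on $N$.

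We have $\rho_{V''}\ge0$ on $N$. The projection of $\Gamma$ to the isometry
group of $N$ preserves $V''$ and acts cocompactly. By Lemma~\ref{lem1}, $N$
is compact. Therefore $\Gamma$ acts on $\R^k$ properly and cocompactly, with
finite kernel. As in \cite{CG}, Bieberbach's theorem yields a subgroup
${\bf Z}^k$ of finite index, and consequently $b_1\le k$. \QED

\noindent{\it Proof of Theorem~\ref{th1}:} By (\ref{dict}) we have
$\rho_V\ge\eps Q_V$ for some $\eps>0$, so Theorem~\ref{th2} applies. At a
point where $V\ne0$ the kernel of $\rho_V$ is contained in $\R V$. Hence
$k\le1$. If $k=0$, we are in case a).

Let $k=1$ and let $t$ be the coordinate on $\R$. From
$Q_V(\partial_t,\partial_t)=0$ we get $V''=0$. Thus $\theta=\lambda\,dt$ with
a constant $\lambda\ne0$. So $\theta$ is parallel, $b_1=1$ and
$Ric^W(\theta^\#,\theta^\#)=0$. Moreover $\rho=\rho_V\ge\eps Q_V$, so $N$ has
positive Ricci curvature. The group $\Gamma$ preserves $dt$ and therefore
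acts on $\R$ through an infinite cyclic group of translations. The kernel
$\Gamma_0$ is finite and acts freely on $N$, and $M$ is the mapping torus of
an isometry of $N/\Gamma_0$. \QED

Conversely, fix any $a$. By (\ref{dict}), a mapping torus as in b) satisfies
(\ref{main}) with $\theta=\lambda\,dt$ for small $\lambda$. So does a compact
manifold of positive Ricci curvature with any $C^1$-small co-closed $\theta$.

\begin{co}\label{cor}
Let $a>-\frac14$. A compact connected 3-manifold has a non-exact Weyl
structure satisfying (\ref{main}) if and only if it is diffeomorphic to a
spherical space form, to $S^1\times S^2$, to the non-orientable $S^2$-bundle
over $S^1$, or to $S^1\times\R P^2$.
\end{co}

\noindent{\it Proof:} In case a) of Theorem~\ref{th1} the manifold is a
spherical space form by Perelman's theorem \cite{MT}. In case b) it is a
bundle over $S^1$ with fibre $S^2$ or $\R P^2$, and there are exactly three
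of these. The converse follows from the preceding remark. \QED

\section{Weyl structures below the critical constant}

Let $e$ be a unit vector field with $\dv e=0$. Put $\eta=e^\flat$ and
$H=\ker\eta$, and write $g=\eta^2+g_H$. Let $S$ and $A$ be the restrictions
to $H$ of $\frac12{\cal L}_eg$ and $\frac12d\eta$. The form
$\alpha=\iota_ed\eta$ is dual to $\nabla_ee$. The Ricci identity gives
$\dv\nabla_ee=\rho(e,e)+{\rm tr}(\nabla e\circ\nabla e)$, that is,
\begin{equation}\label{unit}
\rho(e,e)=\dv\alpha^\#+|A|^2-|S|^2 .
\end{equation}
We shall make the term $|A|^2$ dominate by shrinking $g_H$. This device is
familiar from the canonical variation of a Riemannian submersion
\cite[Chapter~9]{Bes}. The difficulties are the zeros of $A$ and, if
$\chi(M)\ne0$, the zeros of the vector field.

\pf{Proof of Theorem~\ref{th3}:} Put $\eps=4(a_n-a)/(n-2)^2>0$. By
(\ref{dict}) we need a metric and a divergence-free field $V\not\equiv0$ with
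\begin{equation}\label{goal}
\rho_V+\eps Q_V>0 .
\end{equation}

\step{Step 1. Reduction.} It suffices to find a metric, a divergence-free
field $\xi\not\equiv0$ and compact sets $W$, $M_0$ covering $M$ such that

(i) on $W$ the field $\xi$ is Killing, $\rho>0$ at its zeros, and
$\rho(\xi,\xi)>0$ at all other points;

(ii) near $M_0$ we have $|\xi|=1$, and on $M_0$ we have
$\rho(\xi,\xi)>\frac1{4\eps}|\nabla_\xi\xi|^2$.

Indeed, take $V=\lambda\xi$. On $W$ the left-hand side of (\ref{goal}) is
$\rho+\eps\lambda^2Q_\xi$. Here $Q_\xi\ge0$ and $\rho$ is positive on the
kernel of $Q_\xi$. By compactness of the unit sphere bundle, (\ref{goal})
holds on $W$ for large $\lambda$. On $M_0$ evaluate the left-hand side on
$s\xi+\lambda^{-1}Y$, where $Y\perp\xi$. As $\lambda\to\infty$, the resulting
quadratic form in $(s,Y)$ converges uniformly to
$$s^2\rho(\xi,\xi)+s\langle\nabla_\xi\xi,Y\rangle+\eps|Y|^2 ,$$
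which is positive definite by (ii).

\step{Step 2. Models near the zeros.} If $n$ is odd, put $W=\emptyset$ and
$M_0=M$; then $\chi(M_0)=0$. Let $n$ be even. Fix a smooth function $f$ on
$[0,4)$ with $f=\sin r$ near $0$, $f''<0$ on $(0,2)$ and $f=1$ on $[2,4)$. We
use two models. In both, $\xi$ is a Killing field of length $f(r)$, and we
put $e=\xi/f$.

The first model is the ball $\{r<4\}$ with the metric $dr^2+f^2g_{S^{n-1}}$
and the Hopf field $\xi$. It has constant curvature $1$ near the centre, and
$$\rho(e,e)=-\frac{f''}f+(n-2)\frac{1-f'^2}{f^2}>0\qquad(r>0).$$

For the second model let $Z\subset\R^{n-1}$ be the boundary of a regular
neighbourhood of a figure eight. Since $n-1$ is odd, $\chi(Z)=-2$. Identify
$Z\times(0,4)$ with a tubular neighbourhood of $Z$ in $\R^{n-1}$. On it put
$\beta=\psi(r)\,x_1dx_2$, where $\psi=0$ for $r\le1$ and $\psi=1$ for
$r\ge2$. Then $d\beta$ has no zeros for $r\ge2$. On $Z\times D^2$, with polar
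coordinates $(r,\varphi)$ on the disc of radius $4$, take
$$g=dr^2+e^{-Kr^2}g_Z+f^2(d\varphi+\beta)^2,\qquad\xi=\partial_\varphi .$$
Near $r=0$ this is a warped product. At $r=0$ its Ricci tensor is the direct
sum of $\rho^Z+2Kg_Z$ along $Z$ and $(1+(n-2)K)g$ along the disc. We fix
$K>0$ so large that it is positive. For $r>0$ we have $S=0$, $\alpha=-df/f$
and $A=\frac f2d\beta$, so (\ref{unit}) gives
$$\rho(e,e)=-\frac{f''}f+(n-2)Kr\frac{f'}f+\frac{f^2}4|d\beta|^2>0 .$$

Thus (i) holds in both models. For $r\ge2$ the field $\xi$ is a unit Killing
field, so there $|A|^2=\rho(\xi,\xi)>0$.

Both models embed in $\R^n$ as smooth manifolds. Write $\chi(M)=i-2j$ with
integers $i,j\ge0$, and place $i$ copies of the first model and $j$ copies of
the second in disjoint balls of $M$. Let $W=\{r\le3\}$ and
$M_0=M\setminus\{r<3\}$. Then $M_0$ is connected and
$\chi(M_0)=\chi(M)-\chi(W)=0$.

\step{Step 3. Extension of the vector field.} Extend the model metric from a
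neighbourhood of $W$ to $M$, and let $\mu$ be the volume density of the
extension. Along $\partial M_0$ the field $\xi$ is tangent and non-zero, so
it is homotopic through non-zero fields to the outer normal. Since
$\chi(M_0)=0$, Hopf's theorem gives an extension $\xi_0$ of $\xi$ without
zeros on $M_0$. We replace it by one which preserves $\mu$. This is Gromov's
$h$-principle for divergence-free fields \cite{Gr,EM}; we recall the argument
in the relative form that we need.

For a bivector field $P$, the vector field
$(\dv_\mu P)^p=\mu^{-1}\sum_q\partial_q(\mu P^{pq})$ preserves $\mu$. On an
oriented domain $\dv_\mu$ corresponds to the exterior derivative of
$(n-2)$-forms. The models are orientable and have no cohomology in degree
$n-1$, so $\xi=\dv_\mu P_0$ near $W$ for some $P_0$.

Consider the open first order relation $\dv_\mu P\ne0$ over the complement of
the zeros of the model field. If the 1-jet of $P$ varies only through the
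derivative in one coordinate $x_q$, then $\dv_\mu P$ sweeps out an affine
hyperplane parallel to $\ker dx_q$. Hence in every principal subspace the
complement of the relation is either empty or affine of codimension
$n-1\ge2$. So the relation is ample. The map $j^1P\mapsto\dv_\mu P$ is linear
and onto in each fibre, so $\xi_0$ lifts to a formal solution which equals
$j^1P_0$ near $W$. The convex integration theorem
\cite{Gr}, \cite[Chapter~18]{EM} states that a formal solution of an open
ample relation, holonomic near a closed set, can be replaced by a genuine
solution which agrees with it near that set. We obtain a $\mu$-preserving
field, again called $\xi$, which is the model field near $W$ and has no zeros
on $M_0$.

\step{Step 4. The transverse hyperplane field.} Let $H$ be a hyperplane field
near $M_0$ which is transverse to $\xi$ and is the model field $\xi^\perp$
near $\partial M_0$. Define $\eta$ by $\ker\eta=H$ and $\eta(\xi)=1$. Let
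$\Sigma$ be the zero set of $A=\frac12d\eta|_H$ in $M_0$. It is compact and
disjoint from $\partial M_0$. Let $\Sigma_0\subset\Sigma$ be the set where
the derivatives of $A$ in all directions of $H$ vanish as well. Both sets
depend only on $H$.

We claim that $H$ can be chosen with $\Sigma_0$ finite. In coordinates with
$\xi=\partial_n$, the field $H$ is spanned by $E_l=\partial_l+p_l\partial_n$,
$1\le l\le n-1$. Put $F=E_1p_2-E_2p_1=-d\eta(E_1,E_2)$. On $\Sigma_0$ we have
$$F=0,\qquad E_1F=\dots=E_{n-1}F=0 .$$
These $n$ equations can be solved for the jet variables $\partial_1p_2$ and
$\partial_l\partial_1p_2$, $1\le l\le n-1$. So they define a submanifold of
codimension $n$ in the space of 2-jets. By Thom's transversality theorem,
applied in finitely many charts, an arbitrarily small perturbation of $H$
makes $\Sigma_0$ finite. The perturbation can be cut off near $\partial M_0$,
because there $A\ne0$, which is a $C^1$-open condition. This proves the
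claim.

Restrict the metric of Step~3 to $H$ and multiply it by a positive function,
so that $g=\eta^2+g_H$ has volume density $\mu$. This $g$ is the model metric
near $\partial M_0$, and $\xi$ is a unit divergence-free field near $M_0$.

\step{Step 5. Correction along $\Sigma$.} Put
$\Phi=\dv\alpha^\#-\frac1{4\eps}|\alpha|^2$, where $\alpha=\iota_\xi d\eta$.
We arrange that $\Phi>0$ on $\Sigma$. For a function $v$ supported in the
interior of $M_0$, make the change
$$\xi\mapsto e^{-v}\xi,\qquad\eta\mapsto e^v\eta,\qquad g_H\mapsto g_H .$$
The volume density is multiplied by $e^v$, so the new field is again a unit
divergence-free field. The sets $\Sigma$ and $\Sigma_0$ do not change. The
form $\alpha$ becomes $\alpha-dv+\xi(v)\eta$. Hence at a critical point of
$v$ the function $\Phi$ becomes $\Phi-{\rm tr}_H\nabla dv$.

First take $v$ with $dv=0$ and sufficiently negative Hessian at the finitely
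many points of $\Sigma_0$. This makes $\Phi>0$ on $\Sigma_0$. Then make a
second change with $v=-K'\psi|A|^2$, where now $\psi$ is a cut-off function
equal to $1$ near $\Sigma$. On $\Sigma$ we have $dv=0$ and
$$-{\rm tr}_H\nabla dv=2K'\sum_l|\nabla_{Y_l}A|^2 ,$$
where $Y_l$ is an orthonormal frame of $H$. The sum is non-negative. It is
positive on the compact set $\Sigma\cap\{\Phi\le0\}$, which misses
$\Sigma_0$. So for large $K'$ we obtain $\Phi>0$ on $\Sigma$.

\step{Step 6. Shrinking $g_H$.} For $t>1$ let $h_t$ be a positive smooth
function on $M$ which depends only on $r$ in the models, equals $1$ near
$\{r\le2\}$, and equals $t$ outside $\{r<5/2\}$. Put
$g_t=\eta^2+h_t^{-2}g_H$ outside $\{r<2\}$, and $g_t=g$ on $\{r\le2\}$. Since
$\xi(h_t)=0$, the field $\xi$ is divergence-free for $g_t$ and Killing on
$W$. For $2\le r\le3$ it has unit length and its Ricci curvature is
$h_t^4|A|^2>0$. Thus (i) holds for $g_t$.

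On $M_0$ the forms $\alpha$ and $A$ are unchanged, and (\ref{unit}) gives
$$\rho^{g_t}(\xi,\xi)-\frac1{4\eps}|\alpha|^2_{g_t}
=t^4|A|^2+t^2\Phi-|S|^2 ,$$
where the right-hand side is computed with $g$. On a neighbourhood of
$\Sigma$ the function $\Phi$ has a positive lower bound, and on the rest of
$M_0$ so does $|A|^2$. Hence (ii) holds for large $t$. \QED

\section{Negative Ricci curvature in the direction of {\boldmath$\theta$}}

By (\ref{dict}), Condition (\ref{two}) is equivalent to
\begin{equation}\label{ed}
\rho_V\ge\eps Q_V-\delta\,V^\flat\otimes V^\flat,\qquad
\eps=\frac{4(a-a_n)}{(n-2)^2},\quad\delta=-\frac{4\kappa}{(n-2)^2}.
\end{equation}
The value $a=0$ corresponds to $\eps=\frac1{n-2}$, and $\kappa=\kappa_n$
corresponds to $\delta_n=\frac{n-1}{4(n-2)}$.

Theorem~\ref{th4} has an analogue for the spectral condition
$-\gamma\Delta+\rho\ge0$, where the threshold is $\gamma=\frac{n-1}{n-2}$.
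There the bound on $b_1$ is due to Bour and Carron, and Antonelli and Xu
proved its sharpness by a tunnel construction; see \cite{AX}. Our tunnels
carry a flux of $V$, and for this reason their two ends have different
shapes.

\pf{Proof of Theorem~\ref{th4} a):} We may assume $\delta=\delta_n$. Suppose
$b_1\ge2$. Put $\tau=\frac{n-1}{2(n-2)}$, so that
\begin{equation}\label{tau}
\frac{\tau^2}{n-1}+\tau(1-\tau)=\delta_n,\qquad
\frac{2\tau}{n-1}=\frac1{n-2}.
\end{equation}
There is a closed non-exact 1-form $\omega$ with $\int_M\omega(V)=0$. The
adjoint of $\Delta-\tau V$ is $\Delta+\tau V$, whose kernel consists of the
constants. So every function of mean zero lies in the image of
$\Delta-\tau V$. After adding an exact form to $\omega$, we may therefore
assume that $X=\omega^\#\not\equiv0$ satisfies
$$\dv X=\tau w,\qquad w=\langle V,X\rangle .$$
Let $u=|X|$. Since $\nabla X$ is symmetric,
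$X(w)=\langle\nabla_XV,X\rangle+\frac12V(u^2)$. We also have
$$\tfrac12\Delta u^2=|\nabla X|^2+\rho(X,X)+\tau X(w),\qquad
\dv(wX)=X(w)+\tau w^2 .$$
Hence the field $Y=\frac12\nabla u^2+(1-\tau)wX$ satisfies
$$\dv Y-\tfrac12V(u^2)=|\nabla X|^2+\rho_V(X,X)+\tau(1-\tau)w^2 .$$
Where $u>0$, put $x=X(u)/u=\langle\nabla_XX,X\rangle/u^2$. The trace of
$\nabla X$ on $X^\perp$ is $\tau w-x$, so
$$|\nabla X|^2\ge\frac{(\tau w-x)^2}{n-1}
\ge\frac{\tau^2w^2-2\tau xw}{n-1}.$$
Using (\ref{ed}) and (\ref{tau}) we arrive at
\begin{equation}\label{key}
\dv Y-\tfrac12V(u^2)\ge\eps Q_V(X,X)-\frac{xw}{n-2}.
\end{equation}

Let $n\ge4$ and $q=\frac2{n-3}$, so that $q(1-\tau)=\frac1{n-2}$. Where
$u>0$, Inequality (\ref{key}) yields
$$\dv\Big(u^qY-\frac{u^{q+2}}{q+2}V\Big)
\ge u^q\big(q|\nabla u|^2+\eps Q_V(X,X)\big).$$
Since $|Y|=O(u)$, the field in brackets is of class $C^1$, and its derivative
vanishes where $u=0$. Integrating, we find that $u$ is a positive constant
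and $Q_V(X,X)=0$.

Let $n=3$. Then $\tau=1$ and $|xw|\le\frac12|V||\nabla u^2|$, so (\ref{key})
gives
$$\Delta u^2+2|V||\nabla u^2|\ge2\eps Q_V(X,X)\ge0 .$$
This holds also at the zeros of $u$, which are minima of $u^2$. The strong
maximum principle leads to the same conclusion.

Normalize $u=1$. Then $V=wX$, and $0=\dv V=X(w)+\tau w^2$. It follows that
$w$ vanishes at its maximum and at its minimum. So $V\equiv0$, which
contradicts non-exactness. \QED

\noindent{\it Proof of Theorem~\ref{th4} b):} We need strict inequality in
(\ref{ed}) with $\eps=\frac1{n-2}$ and a given $\delta>\delta_n$. Consider
the metric $dr^2+f(r)^2g_{S^{n-1}}$ and the divergence-free field
$V=\sigma Cf^{1-n}\partial_r$, where $C>0$ and $\sigma=\pm1$. Put $y=f'$ and
$z=Cf^{2-n}$. Then $|V|=z/f$, and the radial and tangential eigenvalues of
$f^2\rho_V$ are
$$-(n-1)(ff''+\sigma zy),\qquad -ff''+(n-2)(1-y^2)+\sigma zy .$$
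So the required inequality is equivalent to the pair
\begin{equation}\label{ode}
ff''<-\sigma zy+\frac{\delta z^2}{n-1},\qquad
ff''<\sigma zy+(n-2)(1-y^2)-\frac{z^2}{n-2}.
\end{equation}
A constant $f$ satisfies (\ref{ode}) if $0<z<n-2$. We call such a solution a
cylinder.

The system (\ref{ode}) has the form $f''<G(f,f')$ with $G$ continuous.
Suppose two solutions on closed intervals meet at $r_0$ with the same value
and with one-sided derivatives $f'_-\ge f'_+$. Then they can be joined
smoothly by a change near $r_0$. To see this, mollify at scale $h$ with a
kernel which is positive on $(-h,h)$, and let $\lambda(r-r_0)\in[0,1]$ be the
primitive of the kernel. For $|r-r_0|\le h$ the first two derivatives of the
mollified function are, up to $o(1)$,
$$(1-\lambda)f'_-+\lambda f'_+,\qquad
(1-\lambda)f''_-+\lambda f''_++(f'_+-f'_-)\lambda' .$$
The inequality holds by continuity if $f'_-=f'_+$ or if $\lambda$ is close to
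$0$ or $1$. In the remaining case the last term tends to $-\infty$ as
$h\to0$. Away from $r_0$ the mollification converges in $C^2$, so it can be
cut off.

\step{An end with $\sigma=-1$.} Given $y_0\in(0,1)$, take an increasing
solution of $f'=y_0-\frac z{n-2}$. Then $ff''=zy$, and the two inequalities
(\ref{ode}) become $\delta z^2>0$ and $y_0^2<1$. As $r\to+\infty$ we have
$z\to0$ and $y\to y_0$. As $r\to-\infty$ the solution converges with its
derivatives to the cylinder $z=(n-2)y_0$. We cut it off so that it equals
this cylinder for $r\ll0$.

\step{An end with $\sigma=1$.} Fix $\delta'\in(\delta_n,\delta)$ and let
$\zeta(s)$ solve
$$\ddot\zeta+\dot\zeta+\frac{(n-2)\delta'}{n-1}\,\zeta=0,\qquad
\zeta(0)=\zeta_0>0,\quad\dot\zeta(0)=0 .$$
The condition $\delta'>\delta_n$ says precisely that the characteristic roots
are not real. Hence $\zeta$ decreases to a first zero $s_0$, and
$\dot\zeta(s_0)<0$. On $[0,s_0)$ define
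$$f=(C/\zeta)^{1/(n-2)},\qquad dr=\frac f\zeta\,ds,\quad r(0)=0 .$$
Then $z=\zeta$, $y=-\dot\zeta/(n-2)$ and
$ff''=-zy+\frac{\delta'z^2}{n-1}$. So the first inequality in (\ref{ode})
holds. The quantities $y$, $z$ and $ff''$ are $O(\zeta_0)$, independently of
$C$. We fix $\zeta_0<n-2$ so small that the second inequality holds too. As
$z\to0$ we have $y\to y_1=-\dot\zeta(s_0)/(n-2)>0$. At $r=0$ we have $y=0$,
and there we join the solution to the cylinder $z=\zeta_0$ on $r\le0$.

In both ends, away from the modified parts, $y$ is a function of $z$ which
does not depend on $C$.

\step{Gluing.} Remove from the unit sphere $S^n$ two antipodal open balls of
radius $R<\pi/2$ with $\cos R<y_1$. From the interior of the remaining band
remove two small open balls of radius $R'$ with disjoint closures, and choose
$y_0\in(\cos R',1)$. Call the result $B$. Near each boundary sphere the
metric has the above form with $f=\sin r$, where $r$ is the distance from the
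centre of the removed ball.

Near these spheres prescribe the field $\sigma(\sin r)^{1-n}\partial_r$, with
$\sigma=1$ for the large balls and $\sigma=-1$ for the small ones. The total
flux is zero, so it extends to a divergence-free field $V_1$ on $B$. Since
$\rho=(n-1)g$, the field $V=CV_1$ satisfies (\ref{ed}) strictly on $B$ for
small $C$.

To each large boundary sphere attach the part $\{f\le\sin R\}$ of the end
with $\sigma=1$. To each small one attach the part $\{f\le\sin R'\}$ of the
end with $\sigma=-1$. As $C\to0$, the value of $z$ at the junctions tends to
$0$, so the slopes of the ends there tend to $y_1>\cos R$ and $y_0>\cos R'$.
Thus for small $C$ we have $f'_->f'_+$ at all four junctions, and they can be
smoothed.

Finally, pair each end having $\sigma=1$ with an end having $\sigma=-1$, and
reverse $r$ on the latter. Both now terminate in cylinders with $\sigma=1$
and the same $C$. Join them by a monotone function $f$ on a long interval.
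Then $z$ stays in a compact subinterval of $(0,n-2)$, while $f'$ and $f''$
are as small as we wish. So (\ref{ode}) holds. Identifying the spheres
compatibly with the orientation, we obtain $S^n$ with two handles, which is
the connected sum of two copies of $S^1\times S^{n-1}$. \QED

The finite covers of this manifold show that for $a\le0$ and
$\kappa<\kappa_n$ Condition (\ref{two}) gives no bound on $b_1$ at all.

\end{document}
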